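\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Hamiltonian fibrations over spheres]{Cohomology rings of Hamiltonian fibrations over spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\pt}{\mathrm{pt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that a Hamiltonian fibration over a sphere has the rational
cohomology ring of a product if its fiber is a compact K\"ahler manifold
with nef canonical class, or a symplectic manifold whose genus zero
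Gromov--Witten invariants vanish in all non-zero classes.
We also answer a question of McDuff by showing that a trivial Seidel
element does not force the ring to split.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension
$2n$. A fiber bundle with fiber $M$ and structure group $\Ham(M,\omega)$ is
called a {\em Hamiltonian fibration}. Seidel's count of holomorphic
sections (see \cite{seidel}) has the following topological consequence
(see \cite{lmp} and \cite[Theorem 1.1]{mcduff1}).

\begin{thm}[Lalonde--McDuff--Polterovich, McDuff]\label{thm1.1}
Let $P\to S^2$ be a Hamiltonian fibration with fiber $M$. Then the
restriction $r:H^*(P;\Q)\to H^*(M;\Q)$ is surjective.
\end{thm}

Thus $P$ has the Betti numbers of $M\times S^2$. Lalonde and McDuff
extended this to other bases, including all spheres (see \cite{lm}), and
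Abouzaid, McLean, and Smith proved an integral version (see \cite{ams}).
These results concern the additive structure. Our subject is the cup product.

\begin{defn}[Multiplicative splitting]\label{def1.2}
A fibration $P\to B$ with fiber $M$ {\em splits multiplicatively} if there is
a homomorphism of graded rings $s:H^*(M;\Q)\to H^*(P;\Q)$ with
$r\circ s=\mathrm{id}$. By the Leray--Hirsch theorem, $H^*(P;\Q)$ is then
isomorphic to $H^*(B;\Q)\otimes H^*(M;\Q)$ as an algebra over $H^*(B;\Q)$.
\end{defn}

Not every Hamiltonian fibration has this property. Seidel observed that it
holds over $S^2$ when no fiber contains a holomorphic sphere, and McDuff
generalized his observation (see \cite[Theorem 1.2]{mcduff1}).

\begin{thm}[Seidel, McDuff]\label{thm1.3}
Let $P\to S^2$ be a Hamiltonian fibration. Assume that the genus zero
Gromov--Witten invariants of $P$ with at most four insertions vanish in all
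non-zero fiber classes. Then $P\to S^2$ splits multiplicatively.
\end{thm}

The hypothesis is a condition on $P$, and involves curves which exist only in
special fibers. It also excludes every $M$ with a deformed quantum product,
such as the quintic threefold. McDuff left open the following two questions
(see \cite[\S 1.1 and \S 1.2]{mcduff1}).

\begin{ques}[McDuff]\label{ques1.4}
Let $P\to S^2$ be the fibration defined by a loop $\gamma$ in
$\Ham(M,\omega)$. Does it split multiplicatively
\begin{itemize}
\item[(1)] if the quantum product of $M$ is the cup product?
\item[(2)] if the Seidel element of $\gamma$ is $1$?
\end{itemize}
\end{ques}

We give a criterion which involves the fiber alone and allows a deformed
quantum product. It is modeled on the definition of a minimal variety.

\begin{defn}[Quantum nefness]\label{def1.5}
We say that $K_M=-c_1(M)$ is {\em quantum nef} if the genus zero invariants
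$\langle a_1,a_2,a_3,a_4\rangle^M_\beta$ vanish whenever $c_1(\beta)>0$.
\end{defn}

We write $c^v\in H^2(P;\Z)$ for the first Chern class of the vertical tangent
bundle.

\begin{thm}[Main theorem]\label{thm1.6}
Assume that $K_M$ is quantum nef and that one of the following holds.
\begin{itemize}
\item[(a)] The ring $H^*(M;\Q)$ has no non-zero derivation of degree $\leq -2$.
\item[(b)] The small quantum product of $M$ is the cup product.
\end{itemize}
Then, for every $k\geq 2$, every Hamiltonian fibration $P\to S^k$ with fiber
$M$ splits multiplicatively, by a homomorphism $s$ with $s(c_1(M))=c^v$.
\end{thm}

Condition (a) follows from the hard Lefschetz property (see Lemma
\ref{lem2.5}). Hence the theorem covers all minimal K\"ahler manifolds, and in
particular Calabi--Yau, hyperk\"ahler, and canonically polarized manifolds of
every dimension.

\begin{cor}\label{cor1.7}
Let $(M,\omega)$ be a compact K\"ahler manifold with nef canonical class. Then
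every Hamiltonian fibration over $S^k$, $k\geq 2$, with fiber $M$ splits
multiplicatively.
\end{cor}

This may be compared with the isotriviality theorem of Viehweg and Zuo for
smooth projective families over $\mathbb P^1$ (see \cite{vz}). In Corollary
\ref{cor1.7}, however, $P$ need not have a complex structure.
For four-dimensional fibers, we can identify the total space itself.

\begin{cor}\label{cor1.8}
Let $M$ be a simply connected minimal symplectic four-manifold with
$b_2(M)\geq 3$. Then the total space of every Hamiltonian fibration over $S^2$
with fiber $M$ is diffeomorphic to $M\times S^2$.
\end{cor}

One consequence of the splitting needs neither (a) nor (b). Reznikov's
characteristic classes in $H^{2j}(B\Ham(M,\omega);\R)$, $j\geq 2$, are the
fiber integrals of the powers $u^{n+j}$ of the coupling class $u$. They detect
homotopy groups of $\Ham$ for projective spaces and for many other manifolds
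with group actions (see \cite{reznikov} and \cite{km}).

\begin{thm}\label{thm1.9}
If $K_M$ is quantum nef, then all Reznikov classes vanish on the homotopy
groups of $B\Ham(M,\omega)$.
\end{thm}

Finally, the answer to Question \ref{ques1.4} (2) is negative.

\begin{thm}\label{thm1.10}
Let $M$ be the monotone blow-up of $\mathbb P^2$ at three general points. There
is a Hamiltonian circle action on $M$ whose Seidel element is $1$ and whose
fibration $P\to S^2$ satisfies
$H^*(P;\Q)\not\simeq H^*(M\times S^2;\Q)$ as graded rings.
\end{thm}

\begin{rem}\label{rem1.11}
Theorem \ref{thm1.6} answers Question \ref{ques1.4} (1) affirmatively when the
three-point and four-point invariants of $M$ vanish in non-zero classes, for
example when the big quantum product is undeformed. McDuff's question assumes
only the vanishing of the three-point invariants. We do not settle it for a
manifold which has undeformed small product and nevertheless has a non-zero
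four-point invariant with $c_1(\beta)>0$. We know of no such manifold.
\end{rem}

Here is the plan of the argument.

\begin{say}[Outline of the proof of Theorem \ref{thm1.6}]
Let $k=2$. We count sections of $P$, restrict the result to a fiber, and divide
by the Seidel element. This gives an operator $D$ from the cohomology of $P$ to
that of $M$, defined over the Novikov field. It obeys the Leibniz rule for the
quantum products, up to an error made of four-point invariants of $M$. Quantum
nefness implies that the error does not affect the part of $D$ which lowers
degrees. This part could still involve negative powers of the Novikov variable.
The coefficient of the most negative power would be a derivation of
$H^*(M;\Q)$, which (a) forbids. We may therefore take the constant term. It
obeys the Leibniz rule for the cup product, and its kernel is the required
subring. For $k\geq 3$, we apply this to the product of $M$ with a torus.
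\end{say}

The idea of building a splitting from sections is due to Seidel and McDuff, and
our geometric input is taken from \cite{mcduff1}. That paper also contains
splitting criteria with extra hypotheses on the Seidel element. In
\cite{mcduff2}, McDuff determines the leading term of the Seidel element for
several classes of fibers, among them negatively monotone manifolds and
Calabi--Yau threefolds. Her aim there is the descent of spectral invariants,
which involves the coupling class rather than the whole ring.

Section \ref{sec2} fixes the notation and states the results that we quote.
The Leibniz rule is established in Section \ref{sec3}. Section \ref{sec4}
treats the base $S^2$ and proves Corollary \ref{cor1.8}. Section \ref{sec5}
completes the proofs of Theorem \ref{thm1.6}, Corollary \ref{cor1.7}, and
Theorem \ref{thm1.9}. The example of Theorem \ref{thm1.10} is in Section
\ref{sec6}.

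Cohomology has rational coefficients unless we indicate otherwise, and $|a|$ is
the degree of a homogeneous class $a$. Curve classes are taken modulo torsion.
Our general references are \cite{ms1} and \cite{ms2}.

\section{Preliminaries}\label{sec2}

We use Gromov--Witten theory only through the properties listed in this section.

\begin{say}[Gromov--Witten invariants]\label{say2.1}
Let $X$ be a closed symplectic manifold. Its genus zero invariants
$\langle a_1,\ldots,a_l\rangle^X_\beta$, with no constraint on the positions of
the marked points, are multilinear and graded symmetric. They have the following
properties (see \cite{fo} and \cite{mcduff1}).
\begin{itemize}
\item[(G1)] They vanish unless $\sum |a_i|=\dim X+2c_1(\beta)+2l-6$.
\item[(G2)] They vanish unless $\beta$ is represented by a $J$-holomorphic
stable map of genus zero for every tame $J$. So every contributing class
$\beta\neq 0$ is spherical and has positive area, and only finitely many have
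area below a given bound.
\item[(G3)] We have $\langle a,b,c\rangle_0=\int_X abc$ and
$\langle a,b,c,d\rangle_0=0$. If $\beta\neq 0$, then an insertion of $1$ gives
zero, and an insertion of $x\in H^2(X)$ multiplies the invariant by $x(\beta)$.
\item[(G4)] The three-point invariants define an associative product, class by
class.
\end{itemize}
By inserting $[\omega]$, we see that if $K_M$ is quantum nef, then the
three-point invariants of $M$ with $c_1(\beta)>0$ vanish too.
\end{say}

\begin{say}[Coefficients and degrees]\label{say2.2}
Let $\Lambda$ be the field of series $\sum_i r_iq^{e_i}$, where $r_i\in\Q$,
$e_i\in\R$, and $e_i\to+\infty$. We grade $H^*(X;\Lambda)$ by the cohomological
degree alone, so that $q$ has degree zero. A multilinear map between such spaces
is a finite sum of homogeneous components. Its {\em constant term} is its
coefficient of $q^0$.

We define operations $*$ and $m$ on $H^*(M;\Lambda)$ by
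\begin{align*}
\int_M (a*b)\,c&=\sum_\beta\langle a,b,c\rangle^M_\beta\, q^{\omega(\beta)},\\
\int_M m(z,a,b)\,c&=\sum_\beta\langle z,a,b,c\rangle^M_\beta\, q^{\omega(\beta)}.
\end{align*}
The product $*$ is the cup product plus terms with positive powers of $q$. By
(G1), the class $\beta$ contributes an operation of degree $-2c_1(\beta)$ to
$*$, and one of degree $-2-2c_1(\beta)$ to $m$. By (G3), $m(1,a,b)=0$.
\end{say}

\begin{say}[Fibrations over $S^2$]\label{say2.3}
Let $P\to S^2$ be a Hamiltonian fibration, let $\iota:H^*(M)\to H^{*+2}(P)$ be
the Gysin map of a fiber, and put $f=\iota(1)$. Then
$\iota(a)x=\iota(a\,r(x))$. By Theorem \ref{thm1.1}, the Wang sequence becomes
\begin{equation}\label{eq2.1}
0\to H^{*-2}(M)\xrightarrow{\ \iota\ }H^*(P)\xrightarrow{\ r\ }H^*(M)\to 0.
\end{equation}
We fix $u\in H^2(P;\R)$ with $r(u)=[\omega]$. For $R\gg 0$, the class $u+Rf$
contains a symplectic form which tames an almost complex structure making
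$P\to S^2$ holomorphic. Hence only classes $\alpha$ with $f(\alpha)\geq 0$ carry
invariants. For $i=0,1$, we put
$$
\langle x,y,z\rangle_{(i)}=\sum_{f(\alpha)=i}
\langle x,y,z\rangle^P_\alpha\, q^{u(\alpha)}\in\Lambda .
$$
We define two products on $H^*(P;\Lambda)$ by
$$
\int_P(x\circ y)\,z=\langle x,y,z\rangle_{(0)},\qquad
\int_P(x\bullet y)\,z=\langle x,y,z\rangle_{(1)}.
$$
The product $\circ$ is the cup product plus terms with positive powers of $q$.
The product $\bullet$ may involve negative powers. We put
$$
T(x)=r(x\bullet f),\qquad S=T(f).
$$
Thus $\int_MT(x)c=\langle x,f,\iota(c)\rangle_{(1)}$. By (G1), all components
of $T$, $\circ$, and $\bullet$ have even degree. When $u$ is the coupling class,
that is, when $u^{n+1}=0$, the element $S$ is the {\em Seidel element}. Another
choice of $u$ multiplies it by a power of $q$.
\end{say}

The next theorem consists of \cite[Proposition 1.6 (ii), (iv), and Corollary
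2.6]{mcduff1}, written in cohomology and summed over curve classes.

\begin{thm}[McDuff]\label{thm2.4}
Let $x,y\in H^*(P;\Lambda)$ and $b\in H^*(M;\Lambda)$. Then:
\begin{itemize}
\item[(i)] $r(x\circ y)=r(x)*r(y)$,
\item[(ii)] $r(x\bullet\iota(b))=T(x)*b+m(S,r(x),b)$, and
\item[(iii)] the Seidel map $b\mapsto T(\iota(b))$ is an automorphism of the
vector space $H^*(M;\Lambda)$.
\end{itemize}
\end{thm}

No Koszul signs occur here, because $f$, $S$, and $T$ are even and the variables
keep their order.

The following lemma goes back to Blanchard (see \cite{blanchard}).

\begin{lem}\label{lem2.5}
Assume that $[\omega]^j:H^{n-j}(M;\R)\to H^{n+j}(M;\R)$ is an isomorphism for
every $j\geq 0$. Then $M$ satisfies condition {\rm (a)} of Theorem \ref{thm1.6}.
\end{lem}

\begin{proof}
Let $\delta$ be a derivation of degree $-e\leq -2$. Then $\delta[\omega]$ is a
scalar, and it is zero because
$0=\delta([\omega]^{n+1})=(n+1)[\omega]^n\delta[\omega]$. Let $a$ be a primitive
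class of degree $i\leq n$. Applying $\delta$ to $[\omega]^{n-i+1}a=0$, we get
$[\omega]^{n-i+1}\delta a=0$. Multiplication by $[\omega]^{n-i+e}$ is injective
on $H^{i-e}(M;\R)$, so $\delta a=0$. The Lefschetz decomposition now gives
$\delta=0$.
\end{proof}

\begin{lem}\label{lem2.6}
Let $A$ be a torus with a linear symplectic form. Each of the three conditions
in Theorem \ref{thm1.6}, namely quantum nefness, {\rm (a)}, and {\rm (b)},
passes from $M$ to $M\times A$.
\end{lem}

\begin{proof}
Stable maps of genus zero to $A$ are constant and unobstructed. The product
formula (see \cite{hs}) therefore reads
$$
\langle a_1t_1,\ldots,a_lt_l\rangle^{M\times A}_\beta
=\pm\langle a_1,\ldots,a_l\rangle^M_\beta\int_At_1\cdots t_l
$$
for $a_i\in H^*(M)$, $t_i\in H^*(A)$, and $\beta\in H_2(M)$, and no other class
contributes. This settles quantum nefness and (b).

Let $\delta$ be a derivation of $H^*(M\times A)$ of degree $\leq -2$. It kills
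$H^1(A)$ for degree reasons, and hence kills $H^*(A)$. For $a\in H^*(M)$, write
$\delta a=\sum_It_I\delta_I(a)$, where the $t_I$ form a homogeneous basis of
$H^*(A)$. Each $\delta_I$ is a derivation of $H^*(M)$ of degree $\leq -2$. So
(a) for $M$ implies $\delta=0$.
\end{proof}

\section{A quantum Leibniz rule}\label{sec3}

In this section, $P\to S^2$ is a Hamiltonian fibration with an arbitrary closed
fiber $M$. We keep the notation of \ref{say2.3}.

\begin{thm}\label{thm3.1}
The element $S$ is invertible for $*$. The map
$$
D:H^*(P;\Lambda)\to H^*(M;\Lambda),\qquad D(x)=S^{-1}*T(x),
$$
satisfies $D(\iota(b))=b$ and
\begin{equation}\label{eq3.1}
D(x\circ y)=D(x)*r(y)+r(x)*D(y)+E(r(x),r(y)),
\end{equation}
where $E(a,b)=S^{-1}*m(S,a,b)$.
\end{thm}

\begin{proof}
No class of negative degree over $S^2$ contributes to the quantum product of
$P$. The part of degree one over $S^2$ of its associativity law is therefore
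$$
(x\circ y)\bullet z+(x\bullet y)\circ z=x\circ(y\bullet z)+x\bullet(y\circ z).
$$
We take $z=f$ and apply $r$. The second term on the left dies by Theorem
\ref{thm2.4} (i), since $r(f)=0$. The class $f$ vanishes on fiber classes, so
(G3) gives $y\circ f=yf=\iota(r(y))$. By Theorem \ref{thm2.4} (i) and (ii), we
obtain
\begin{equation}\label{eq3.2}
T(x\circ y)=r(x)*T(y)+T(x)*r(y)+m(S,r(x),r(y)).
\end{equation}
Putting $x=f$ and using the surjectivity of $r$, we get $T(\iota(b))=S*b$ for
every $b$. Thus $S$ is invertible by Theorem \ref{thm2.4} (iii). It is even, and
hence central. We multiply \eqref{eq3.2} by $S^{-1}$ to get \eqref{eq3.1}.
\end{proof}

Let $\pt\in H^{2n}(M)$ be the class of a point. For a class $\sigma$ with
$f(\sigma)=1$, we put $n_\sigma=\langle f,\iota(\pt)\rangle^P_\sigma$. Since
$c_1(P)=c^v+2f$, property (G1) shows that
\begin{equation}\label{eq3.3}
n_\sigma\neq 0\ \Longrightarrow\ c^v(\sigma)=0.
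\end{equation}

\begin{lem}\label{lem3.2}
Assume that $K_M$ is quantum nef.
\begin{itemize}
\item[(i)] The operations $*$ and $E$ have no components of negative degree.
\item[(ii)] The series $\lambda=\sum_\sigma n_\sigma q^{u(\sigma)}$ is non-zero.
For $x\in H^2(P)$, the component of $D(x)$ in $H^0(M;\Lambda)$ is
$\lambda^{-1}\sum_\sigma x(\sigma)n_\sigma q^{u(\sigma)}$.
\end{itemize}
\end{lem}

\begin{proof}
Only classes with $c_1(\beta)\leq 0$ contribute to $*$ and $m$. By \ref{say2.2},
the components of $*$ have degree $\geq 0$ and those of $m$ have degree
$\geq -2$. In particular, the projection to $H^0(M;\Lambda)=\Lambda$ is a ring
homomorphism for $*$.

By (G3), this projection sends $T(x)$ to
$\sum_\sigma x(\sigma)n_\sigma q^{u(\sigma)}$ for $x\in H^2(P)$. Taking $x=f$,
we get $S=\lambda+S_+$, where $S_+$ lies in degrees $\geq 2$. As $S$ is
invertible, $\lambda\neq 0$, and (ii) follows.

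Finally, $m(S,a,b)=m(S_+,a,b)$ lies in degrees $\geq |a|+|b|$. Multiplication by
$S^{-1}$ does not lower degrees. This proves (i).
\end{proof}

\begin{rem}
We do not assert that $\circ$ has no components of negative degree. Classes with
$c_1(\beta)>0$ might carry invariants of $P$ without carrying invariants of $M$.
The proof below allows for this.
\end{rem}

\section{Splitting over $S^2$}\label{sec4}

We now pass from the quantum products to the cup products. The outcome is the
following statement, which is also what we need for the higher spheres.

\begin{thm}\label{thm4.1}
Let $M$ be as in Theorem \ref{thm1.6} and let $P\to S^2$ be a Hamiltonian
fibration with fiber $M$. Then there is a linear map $d:H^*(P)\to H^{*-2}(M)$
such that
$$
d(xy)=d(x)\,r(y)+r(x)\,d(y),\qquad d(\iota(b))=b,\qquad d(c^v)=0.
$$
\end{thm}

\begin{proof}
Let $d$ be the constant term of the component of degree $-2$ of $D$. Then
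$d(\iota(b))=b$ by Theorem \ref{thm3.1}, and $d(c^v)=0$ by \eqref{eq3.3} and
Lemma \ref{lem3.2} (ii). The Leibniz rule takes three steps.

\setcounter{step}{0}
\begin{step}[The part of negative degree]
We choose a degree preserving linear section $j:H^*(M)\to H^*(P)$ of $r$. By
\eqref{eq2.1} and Theorem \ref{thm2.4} (i), there is a unique bilinear map $C$
with
$$
j(a)\circ j(b)=j(a*b)+\iota(C(a,b)).
$$
It involves no negative powers of $q$. Its constant term $C_0$ has degree $-2$
and satisfies
\begin{equation}\label{eq4.1}
j(a)j(b)=j(ab)+\iota(C_0(a,b)).
\end{equation}
For an even endomorphism $F$ of $H^*(M;\Lambda)$, we put
$$
(\partial_*F)(a,b)=F(a)*b+a*F(b)-F(a*b).
$$
We define $\partial F$ by the same formula with the cup product in place of $*$.
Let $G(a)=D(j(a))$. Formula \eqref{eq3.1} for $x=j(a)$ and $y=j(b)$ says that
$$
C=\partial_*G+E.
$$
Let a superscript $-$ denote the sum of the components of negative degree. All
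our maps are even, so these degrees are $\leq -2$. By Lemma \ref{lem3.2} (i), we
have $E^-=0$ and $(\partial_*(G-G^-))^-=0$. Hence
\begin{equation}\label{eq4.2}
C^-=(\partial_*G^-)^-.
\end{equation}
\end{step}

\begin{step}[The constant term]
We write $G^-=\sum_eq^eG_e$. Each $G_e$ is a sum of endomorphisms of $H^*(M)$ of
even degrees $\leq -2$. We claim that
\begin{equation}\label{eq4.3}
C_0=\partial G_0.
\end{equation}
In case (b), we have $\partial_*=\partial$. This operator preserves degrees and
does not involve $q$. So \eqref{eq4.3} is the constant term of \eqref{eq4.2}.

In case (a), suppose that $G_e\neq 0$ for some $e<0$, and take the smallest such
$e$. The operator $\partial_*-\partial$ involves only positive powers of $q$. So
the coefficient of $q^e$ in \eqref{eq4.2} gives $0=\partial G_e$. Every
homogeneous component of $G_e$ is then a derivation of $H^*(M)$ of degree
$\leq -2$, which contradicts (a). Therefore $G^-$ involves no negative powers of
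$q$. It follows that $(\partial_*-\partial)G^-$ has constant term zero, and
\eqref{eq4.3} is again the constant term of \eqref{eq4.2}.
\end{step}

\begin{step}[The Leibniz rule]
The component of degree $-2$ of $G_0$ is the map $g(a)=d(j(a))$. Since $C_0$ has
degree $-2$, formula \eqref{eq4.3} gives $C_0=\partial g$. By \eqref{eq4.1},
$$
d(j(a)j(b))=g(ab)+C_0(a,b)=g(a)\,b+a\,g(b).
$$
This is the Leibniz rule for $x=j(a)$ and $y=j(b)$. For $x=\iota(a)$, we have
$r(x)=0$ and
$$
d(xy)=d(\iota(a\,r(y)))=a\,r(y)=d(x)\,r(y).
$$
The case $y=\iota(b)$ follows by graded commutativity. By \eqref{eq2.1}, the
images of $j$ and $\iota$ span $H^*(P)$.
\end{step}
This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.6} for $k=2$]
By Theorem \ref{thm4.1}, $\ker d$ is a graded subring of $H^*(P)$ which contains
$1$ and $c^v$. It is a complement to the image of $\iota$, which is $\ker r$.
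Hence $r:\ker d\to H^*(M)$ is an isomorphism of graded rings. We take its inverse
for $s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.8}]
The manifold $M$ is minimal and is neither rational nor ruled. So its genus zero
invariants vanish in non-zero classes (see \cite[Remark 1.2 (ii)]{mcduff2}), and
we have a splitting $s$ with $s(c_1(M))=c^v$. The manifold $P$ is simply
connected, its integral cohomology is torsion free and even, and
$H^2(P;\Z)/\Z f=H^2(M;\Z)$.

We first check that $s$ is integral on $H^2$. We write $x=s(r(x))+\ell(x)f$ for
$x\in H^2(P;\Z)$, and put $Q(x,y)=\int_Mr(x)r(y)$. Then
$$
\ell(x)Q(y,z)+\ell(y)Q(x,z)+\ell(z)Q(x,y)=\int_Pxyz\in\Z.
$$
Since $\ell(f)=1$, the map $\ell$ induces a homomorphism $H^2(M;\Z)\to\Q/\Z$.
Suppose that it is non-zero. A suitable multiple of it has prime order $p$, and
defines a non-zero linear form $\overline\ell$ on $H^2(M;\mathbb F_p)$. We take
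$x$ with $\overline\ell(x)\neq 0$. The displayed formula shows that
$Q(y,z)\equiv 0 \pmod p$ for all $y,z\in\ker\overline\ell$. But $Q$ is
non-degenerate on $H^2(M;\mathbb F_p)$, so $b_2(M)-1\leq b_2(M)/2$. This
contradicts $b_2(M)\geq 3$.

Thus $s$ gives an isomorphism $H^2(M\times S^2;\Z)\simeq H^2(P;\Z)$ which
preserves the cubic forms. It preserves $w_2$, because $w_2(P)$ is the reduction
of $c^v$.

It remains to compare $p_1$. We have $p_1(P)=(c^v)^2-2e^v$, where $e^v$ is the
vertical Euler class. Let $\{a_i\}$ and $\{a_i^\vee\}$ be dual bases of $H^*(M)$.
Then $\{s(a_i)\}$ and $\{s(a_i^\vee)\}$ are bases of $H^*(P)$ over $H^*(S^2)$
which are dual for fiber integration. So the diagonal of $P\times_{S^2}P$ has
class $\sum_is(a_i)\times s(a_i^\vee)$. Restricting it to the diagonal, we get
$e^v=s(\sum_ia_ia_i^\vee)=s(e(M))$. Hence $p_1(P)=s(p_1(M))$.

By the theorem of Wall and Jupp (see \cite{wall} and \cite{jupp}), a closed
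oriented simply connected smooth six-manifold with torsion free homology is
determined up to diffeomorphism by $b_3$, the group $H^2$ with its cubic form,
$w_2$, and $p_1$. The corollary follows.
\end{proof}

\section{Splitting over $S^k$}\label{sec5}

We reduce the case $k\geq 3$ to the case $k=2$ by enlarging the fiber.

\begin{say}[A fibration with fiber $M\times A$]\label{say5.1}
Let $P\to S^k$ be a Hamiltonian fibration with fiber $M$, where $k\geq 3$. It
carries a closed two-form $\tau$ which restricts to the symplectic form of each
fiber (see \cite[Chapter 6]{ms1}). Let $(A,\eta)$ be a linear symplectic torus
of dimension $k-2$ or $k-1$, whichever is even. We consider the composite
$$
h:S^2\times A\to S^2\times T^{k-2}\to S^k,
$$
where the first map is a coordinate projection and the second one collapses the
complement of the top cell. It is constant on $\{0\}\times A$, where $0$ is the
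base point of $S^2$. It pulls back a generator $v\in H^k(S^k)$ to $ft$. Here $f$
is the generator of $H^2(S^2)$, and $t\in H^{k-2}(A)$ is a product of $k-2$
distinct coordinate classes.

We put $P'=h^*P$ and denote the induced map $P'\to P$ by $h$ as well. For
$R\gg 0$, the closed form $h^*\tau+R\eta$ is non-degenerate on every fiber of
$P'\to S^2$. This makes $P'\to S^2$ a Hamiltonian fibration (see
\cite[\S 1.1]{mcduff1}). Its fiber over $0$ is $(M\times A,\omega+R\eta)$.
\end{say}

\begin{proof}[Proof of Theorem \ref{thm1.6} for $k\geq 3$]
By Theorem \ref{thm1.1}, every class on $M$ extends to $P'$. So the Serre
spectral sequence of $P'\to S^2\times A$ degenerates. The map $h^*$ is injective
on the second page, and hence the spectral sequence of $P\to S^k$ degenerates
too. We choose a degree preserving linear section $j$ of $r:H^*(P)\to H^*(M)$,
and write
$$
j(a)j(b)=j(ab)+v\,j(C_0(a,b)).
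$$

By Lemma \ref{lem2.6}, Theorem \ref{thm4.1} applies to $P'\to S^2$. Let $d$ be
the resulting map. For $a\in H^*(M)$, we put
$$
F(a)=d(h^*j(a))\in H^*(A)\otimes H^*(M).
$$
We pull the previous formula back to $P'$ and apply $d$. Since
$h^*(v\,j(c))=\iota(tc)$ for $c\in H^*(M)$, we obtain
$$
F(a)\,b+a\,F(b)=F(ab)+t\,C_0(a,b).
$$
We expand $F(a)$ in the monomial basis of $H^*(A)$, and let $t\,g(a)$ be the term
which contains the monomial $t$. Then $g$ has degree $-k$ and
$$
g(a)\,b+(-1)^{k|a|}a\,g(b)=g(ab)+C_0(a,b).
$$
Now we put $s(a)=j(a)-v\,j(g(a))$. As $v^2=0$, we have
$v\,j(a)j(b)=v\,j(ab)$. Therefore
\begin{align*}
s(a)s(b)&=j(ab)+v\,j\bigl(C_0(a,b)-g(a)\,b-(-1)^{k|a|}a\,g(b)\bigr)\\
&=j(ab)-v\,j(g(ab))=s(ab).
\end{align*}
Finally, $r$ is injective on $H^2(P)$ because $k\geq 3$. So $s(c_1(M))=c^v$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.7}]
We apply (G2) to the given complex structure. A class which carries an invariant
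is then a sum of classes of rational curves, and so has $c_1(\beta)\leq 0$. Thus
$K_M$ is quantum nef. Condition (a) holds by the hard Lefschetz theorem and
Lemma \ref{lem2.5}.
\end{proof}

For Theorem \ref{thm1.9}, we apply the Leibniz rule to the powers of a single
class.

\begin{lem}\label{lem5.2}
Assume that $K_M$ is quantum nef, and let $P\to S^2$ and $u$ be as in
\ref{say2.3}. Let $x\in H^2(P;\R)$ agree with $u$ on spherical classes. If
$r(x)^n=0$, then $x^{n+1}=0$.
\end{lem}

\begin{proof}
We allow real coefficients in $\Lambda$. By Lemma \ref{lem3.2} (ii), the
component of $D(x)$ in degree zero is
$$
\mu=\lambda^{-1}\,q\frac{d\lambda}{dq}.
$$
It involves no negative powers of $q$. We put $a=r(x)$. By \eqref{eq3.1}, Lemma
\ref{lem3.2} (i), and induction on $i$, we have
$$
D(x^{\circ i})\equiv i\mu\,a^{*(i-1)}\quad\text{modulo classes of degree }\geq 2i.
$$
For $i=n+1$, this is an equality. Moreover,
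$r(x^{\circ(n+1)})=a^{*(n+1)}=0$ for degree reasons. So $x^{\circ(n+1)}$ lies in
the image of $\iota$, and
$$
x^{\circ(n+1)}=\iota\bigl(D(x^{\circ(n+1)})\bigr)=(n+1)\mu\,\iota(a^{*n}).
$$
The constant term on the left is $x^{n+1}$. The constant term on the right is a
multiple of $\iota(a^n)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.9}]
Let $P\to S^{2j}$ be a Hamiltonian fibration with $j\geq 2$. The class $[\omega]$
has only one extension to $P$, so the coupling class is $[\tau]$. We must show
that $[\tau]^{n+j}=0$.

We use the fibration $P'\to S^2$ of \ref{say5.1}. Its fiber $M\times A$ has
dimension $2N$, where $N=n+j-1>n$, and $K_{M\times A}$ is quantum nef by Lemma
\ref{lem2.6}. We put $x=h^*[\tau]$ and $u=x+R[\eta]$. These classes agree on
spherical classes, since $\pi_2(A)=0$. We also have $r(x)^N=[\omega]^N=0$. Lemma
\ref{lem5.2} gives $x^{n+j}=0$. As $h:P'\to P$ has degree $\pm 1$, we conclude
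that $[\tau]^{n+j}=0$.
\end{proof}

\section{A loop with trivial Seidel element}\label{sec6}

Non-contractible loops with trivial Seidel element on blow-ups of the plane were
found by Anjos and Leclercq (see \cite{al}). We give one whose fibration is
detected by the cup product.

We use two known facts. First, the Seidel element, normalized by the coupling
class, defines a homomorphism $\rho$ from $\pi_1(\Ham(M,\omega))$ to the units of
the quantum cohomology of $M$ (see \cite{seidel} and \cite[Theorem 1.5]{mcduff1}).
Second, let $M$ be a toric Fano manifold, and let $\gamma_\nu$ be the circle
subgroup given by the primitive outer normal $\nu$ of a facet of its polytope.
Then
$$
\rho(\gamma_\nu)=q^{-e_\nu}[D_\nu],
$$
where $D_\nu$ is the corresponding toric divisor and $e_\nu$ is the maximum of
the Hamiltonian of $\gamma_\nu$ with mean value zero. This is due to McDuff and
Tolman (see \cite[Theorem 1.10 and \S 5]{mt}).

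\begin{proof}[Proof of Theorem \ref{thm1.10}]
We regard $M$ as the toric blow-up of $\mathbb P^2$ at the three coordinate
points. Let $\gamma$ be the circle action with weights
$(w_1,w_2,w_3)=(6,-6,0)$.

\setcounter{step}{0}
\begin{step}[The Seidel element]
The polytope of $M$ is a hexagon with normals $\pm(1,0)$, $\pm(0,1)$, and
$\pm(1,1)$. Since $M$ is monotone, the lattice symmetries of the hexagon permute
its sides transitively. So the six numbers $e_\nu$ are equal. We put
$X=\rho(\gamma_{(1,0)})$ and $Y=\rho(\gamma_{(0,1)})$. The two linear relations
among the classes $[D_\nu]$ become
$$
X+XY-X^{-1}-(XY)^{-1}=0,\qquad Y+XY-Y^{-1}-(XY)^{-1}=0,
$$
where all products are quantum products. Equivalently,
\begin{equation}\label{eq6.1}
(1+Y)(X^2Y-1)=0,\qquad (1+X)(XY^2-1)=0.
\end{equation}
In $(\mathbb C^\times)^2$, the solutions of \eqref{eq6.1} are $(-1,-1)$,
$(1,-1)$, $(-1,1)$, and the three points $(\zeta,\zeta)$ with $\zeta^3=1$. At each
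of them, exactly one factor of each equation vanishes, and these two factors have
independent differentials. Hence the quotient of $\Q[X^{\pm 1},Y^{\pm 1}]$ by
\eqref{eq6.1} is reduced, and $X^6=Y^6=1$ holds in it. The loop $\gamma$ is the
sixth power of a loop in the torus. Therefore $\rho(\gamma)=1$.
\end{step}

\begin{step}[The cup product]
Up to the orientation of the base, $P$ is the blow-up of the bundle of lines in
$\bigoplus_i\mathcal O_{\mathbb P^1}(w_i)$ along its three coordinate sections
$C_i$. Let $H$ be the first Chern class of $\mathcal O(1)$ and let $E_i$ be the
exceptional divisors. Since $\sum w_i=0$, we have $H^3=0$. Moreover,
$H\cdot C_i=-w_i$, and the normal bundle of $C_i$ has degree $-3w_i$. Hence
$$
H^2E_i=0,\qquad HE_i^2=w_i,\qquad E_i^3=3w_i.
$$
The $E_i$ are disjoint, so
$$
\Bigl(lH-\sum_im_iE_i\Bigr)^3=3\sum_iw_im_i^2(l-m_i).
$$
In particular, $x=5H-3E_1-4E_2$ satisfies
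$$
\int_Mr(x)^2=25-9-16=0,\qquad \int_Px^3=36.
$$

The cubic form of $P$ at $a+zf$, where $a$ lies in the span of $H$ and the $E_i$,
is $3zQ(a)+C(a)$. Here $Q$ is the intersection form of $M$ and $C(a)=\int_Pa^3$.
If this polynomial were reducible, then it would have a non-constant factor
independent of $z$, which would divide both $Q$ and $C$. The quadratic form $Q$
has rank four and is irreducible, so $Q$ would divide $C$. This is impossible,
since $Q(x)=0$ and $C(x)\neq 0$.
\end{step}
Thus the cubic form of $P$ is irreducible, whereas that of $M\times S^2$ is
$3zQ(a)$. The two cohomology rings are not isomorphic.
\end{proof}

\end{document}
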